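\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cell}{X_\circ^{\bw}}

\begin{document}

\title{Type $A$ quiver orbits as slices of double cosets}
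\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinser and Rajchgot proved that a Zelevinsky map identifies each orbit closure of a bipartite type $A$ quiver with a Kazhdan--Lusztig variety. We give a short proof, valid over any field, which treats all orientations at once. We write the Zelevinsky map as a product of elementary block matrices, and show by removing one vertex at a time that it carries each orbit onto the intersection of a unipotent group with a parabolic double coset.

The scheme-theoretic identification, the determinantal equations of orbit closures, and the degeneration order then follow from standard facts about Schubert varieties. No representation theory of quivers is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and History}
The representations of a quiver $Q$ with dimension vector $\bd$ form an affine space $\rep_Q(\bd)$, on which a product $\GL(\bd)$ of general linear groups acts by change of basis. In type $A$, the orbit closures are closely tied to Schubert varieties. When all arrows point the same way, Zelevinsky \cite{Ze} identified them with open subsets of Schubert varieties. Lakshmibai and Magyar \cite{LM} proved that this identification respects the determinantal scheme structures, and Knutson, Miller, and Shimozono \cite{KMS} simplified the map and attached a permutation to each orbit.

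For a general orientation, Abeasis and Del Fra \cite{AD} described orbits and their closures by rank conditions. Riedtmann and Zwara \cite{RZ} showed that the corresponding minors generate prime ideals, and L\H{o}rincz and Weyman \cite{LW} gave another proof. Bobi\'nski and Zwara \cite{BZ1,BZ2} used Hom-controlled functors to show that the singularities of these orbit closures are those of Schubert varieties.

Kinser and Rajchgot \cite{KR} constructed a Zelevinsky map for the bipartite orientation. They proved that it takes each orbit closure isomorphically onto a Kazhdan--Lusztig variety, that is, the intersection of a Schubert variety with an opposite Schubert cell. Their proof first shows that certain ranks separate orbits, using the classification of indecomposables, projective resolutions, and a theorem of Auslander. It then sorts the Schubert rank conditions into three families and translates them case by case. A further reduction reaches the other orientations, up to a smooth factor and passage to an open subset. Xu and Zhang \cite{XZ} later extended the map itself to every orientation. They start from the results of \cite{AD,RZ} and also proceed by comparing rank conditions.

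\subsection{Main results}
We give a direct proof of the following theorem. It is the main theorem of \cite{KR} when $Q$ is bipartite, and the isomorphism for other orientations is that of \cite{XZ}. The full statement is Theorem \ref{thm:main}.

\begin{thm}
Let $Q$ be a type $A$ quiver and $\bd$ a dimension vector. Over any field, there is a closed immersion $\zeta$ of $\rep_Q(\bd)$ into an opposite Schubert cell $Y$ of a partial flag variety which maps every orbit closure isomorphically onto the intersection of $Y$ with a Schubert variety. The ideals of orbit closures are generated by explicit minors. The Zelevinsky permutation gives an order-reversing identification of the orbit closures with the minimal double coset representatives in a Bruhat interval.
\end{thm}

Our starting point is that $Y$ can be viewed as a group, in which
\[
\zeta(V)=(1+V_n)\cdots(1+V_1),
\]
where $V_1,\dots,V_n$ are the maps of the representation $V$. For two parabolic subgroups $P$ and $P'$ determined by the orientation, we prove that the orbit $\cO_V$ satisfies
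\begin{equation}\label{eq:key}
\zeta(\cO_V)=Y\cap P\,\zeta(V)\,P'.
\end{equation}
This identity is a known consequence of the rank comparisons above (see \cite[Prop.~8]{El}). Our contribution is to prove it first, by an induction whose step is one multiplication of $2\times 2$ block matrices. The induction constructs the required change of basis from the given elements of $P$ and $P'$. Taking closures in \eqref{eq:key} then gives the isomorphism in the theorem.

Thus we need no prior classification of orbits or indecomposables, no homological algebra, no separate description of the image of $\zeta$, and no reduction between orientations. Ranks enter only to write down equations, where the product formula replaces the case analysis by one lemma. The geometric inputs are the Bruhat decomposition and, for the equations, Fulton's theorem on Schubert determinantal ideals. Both are also used in \cite{KR,XZ}. Over a finite field we quote Lang's theorem to find a rational point in each orbit.

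\section{Background}
We work over a field $K$. Orbits, double cosets, and their closures are regarded as reduced subschemes, while intersections are scheme-theoretic.

\subsection{Representation spaces}\label{sect:rep}
The quiver $Q$ has vertices $0,1,\dots,n$ from left to right and arrows $1,\dots,n$, where arrow $k$ is either $k-1\leftarrow k$ or $k-1\to k$. It is \textbf{bipartite} if these directions alternate. Fix nonnegative integers $\bd=(d_0,\dots,d_n)$, and put
\[
E_i=K^{d_i},\qquad E=E_0\oplus\dots\oplus E_n,\qquad d=\dim E,\qquad G=\GL(E).
\]
An endomorphism $g$ of $E$ has blocks $g_{ij}\colon E_j\to E_i$.

A point $V$ of the \textbf{representation space} $\rep_Q(\bd)$ consists of a linear map $V_k$ for each arrow $k$, from the space at its tail to the space at its head. We regard $V_k$ as an endomorphism of $E$ whose other blocks are zero. The \textbf{base change group} $\GL(\bd)$ consists of the block diagonal elements $g=\diag(g_0,\dots,g_n)$ of $G$, and acts by $(g\cdot V)_k=gV_kg^{-1}$. We write $\cO_V$ for the orbit of $V$.

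For $1\le s\le t\le n$, the \textbf{interval} $J=[s,t]$ is the subquiver with arrows $s,\dots,t$ and vertices $s-1,\dots,t$. Following \cite{AD}, let $M_J(V)$ be the matrix with one block row for each sink of $J$ and one block column for each source of $J$. Its $(i,j)$ block is the composite of the maps along the directed path from $j$ to $i$, or zero if there is no such path. Put $r_J(V)=\rank M_J(V)$. We write $M_J$ for the same matrix with entries in $K[\rep_Q(\bd)]$. For bipartite $Q$, these are the matrices of \cite[\S3]{KR}.

\subsection{Schubert varieties}\label{sect:schubert}
Divide the rows of a $d\times d$ matrix into consecutive blocks, and independently do the same for the columns. Let $P^-\subseteq\GL_d$ be the block lower triangular group for the row blocks, and $P^+$ the block upper triangular group for the column blocks. They contain the lower and upper triangular groups $B^-$ and $B^+$, respectively. If $R$ and $C$ are initial segments of the lists of block rows and block columns, then $Z_{R\times C}$ denotes the corresponding \textbf{northwest block submatrix} of $Z$.

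We identify $v\in S_d$ with the matrix having 1s in the positions $(i,v(i))$, and write $\ell(v)$ for its length. Let $\cW$ be the set of permutations whose 1s run from northwest to southeast in each block row and in each block column. These are the minimal length representatives of the double cosets $W_{P^-}\backslash S_d/W_{P^+}$, where $W_{P^\pm}=S_d\cap P^\pm$. For $v\in\cW$ put $D_v=P^-vP^+$. In the partial flag variety $P^-\backslash\GL_d$, the \textbf{Schubert variety} $X_v$ is the closure of $P^-\backslash P^-vB^+$, and the \textbf{opposite Schubert cell} $X^v_\circ$ is $P^-\backslash P^-vB^-$. We use the following facts, for $u,v\in\cW$.

\begin{itemize}
\item[(S1)] The group $\GL_d$ is the disjoint union of the $D_v$. The ranks of northwest block submatrices are constant on each $D_v$.
\item[(S2)] The closure $\overline{D}_v$ is the preimage of $X_v$ in $\GL_d$. It is irreducible of codimension $\ell(v)$, and it contains $D_u$ if and only if $u\ge v$ in Bruhat order.
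\item[(S3)] The matrices that have 1s where $v$ does, and zeros directly below and directly to the right of these 1s, form an affine space of dimension $\ell(v)$. It projects isomorphically onto $X^v_\circ$.
\item[(S4)] The prime ideal of $\overline{D}_v$ in $K[\GL_d]$ is generated by the minors of size $1+\rank v_{R\times C}$ in the northwest block submatrices $Z_{R\times C}$ of the generic matrix $Z$.
\end{itemize}

The first three are standard forms of the Bruhat decomposition; see \cite[Ch.~8]{Sp} and \cite[\S1]{KMS}. The last is Fulton's theorem \cite[Prop.~3.3 and Lemma 3.10]{Fu}. Block submatrices suffice there because a box $(i,j)$ of Fulton's essential set has $i$ a descent of $v$ and $j$ a descent of $v^{-1}$, so for $v\in\cW$ it is the southeast corner of a block.

\section{Describing orbits using double cosets}

\subsection{The Zelevinsky map as a product}
We use two total orders on the vertices, which are those of \cite{XZ} up to conventions. For $i<j$:
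\begin{itemize}
\item $i$ precedes $j$ in the \textbf{row order} if and only if $i\leftarrow i+1$;
\item $i$ precedes $j$ in the \textbf{column order} if and only if $j-1\to j$.
\end{itemize}
So the row order lists the heads of left arrows in increasing order, then $n$, then the tails of right arrows in decreasing order. The column order lists the tails of left arrows in decreasing order, then $0$, then the heads of right arrows in increasing order.

Let $P$ and $U$ be the block lower triangular and block upper unitriangular subgroups of $G$ when the summands of $E$ are listed in row order. Let $P'$ and $U'$ be the block upper triangular and block lower unitriangular subgroups when they are listed in column order. Define the group
\[
Y=U\cap U'.
\]
Explicitly, $Z\in Y$ has identity diagonal blocks, and the other conditions on $p\in P$, $q\in P'$, and $Z\in Y$ are the following, for all $i<j$:
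\begin{equation}\label{eq:zeros}
\begin{aligned}
p_{ij}=0,\ Z_{ji}=0&\quad\text{if } i\leftarrow i+1, &\qquad q_{ij}=0,\ Z_{ji}=0&\quad\text{if } j-1\leftarrow j,\\
p_{ji}=0,\ Z_{ij}=0&\quad\text{if } i\to i+1, & q_{ji}=0,\ Z_{ij}=0&\quad\text{if } j-1\to j.
\end{aligned}
\end{equation}
In particular, each $1+V_k$ belongs to $Y$.

\begin{definition}
The \textbf{Zelevinsky map} $\zeta\colon\rep_Q(\bd)\to Y$ is
\[
\zeta(V)=(1+V_n)\cdots(1+V_2)(1+V_1).
\]
\end{definition}

Expanding the product, we find that the off-diagonal blocks of $\zeta(V)$ are the maps $V_k$, the composites along longer rightward paths, and zeros. So $\zeta$ is the graph of a morphism between coordinate subspaces of $Y$, and hence a closed immersion. It is the map of \cite[\S4.1]{XZ} in factored form. Clearly
\begin{equation}\label{eq:equiv}
\zeta(g\cdot V)=g\,\zeta(V)\,g^{-1}\qquad\text{for } g\in\GL(\bd).
\end{equation}

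To connect with Section \ref{sect:schubert}, we display elements of $G$ as $d\times d$ matrices with block rows in row order and block columns in column order. This identifies $G$ with $\GL_d$ as a variety; products in $G$ still mean composition of maps. Left multiplication by $P$ and right multiplication by $P'$ become those by $P^-$ and $P^+$, so the $(P,P')$-double cosets are the $D_v$. The identity of $G$ is displayed as a permutation $\bw\in\cW$, and $Y$ is displayed as the space of matrices in (S3) for $\bw$. Hence $Y\cong\cell$, and by (S2) this restricts to an isomorphism
\begin{equation}\label{eq:KL}
Y_v:=Y\cap\overline{D}_v\ \cong\ X_v\cap\cell .
\end{equation}

\begin{definition}
The \textbf{Zelevinsky permutation} $v(V)$ is the element of $\cW$ with $\zeta(V)\in D_{v(V)}$.
\end{definition}

By (S1), the number of 1s in $v(V)_{R\times C}$ is $\rank\zeta(V)_{R\times C}$. Inclusion--exclusion then gives the number of 1s in each block, which determines $v(V)$. This is the combinatorial definition used in \cite[\S4.2]{KR}.

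\begin{example}
If $Q$ is bipartite, then $\zeta(V)=1+V_1+\dots+V_n$, and its display is exactly the bipartite Zelevinsky map of \cite{KR}. For $0\leftarrow1\to2\leftarrow3\to4$, the row order is $0,2,4,3,1$, the column order is $3,1,0,2,4$, and
\[
\zeta(V)=\left(\begin{array}{cc|ccc}
0&V_1&1&0&0\\
V_3&V_2&0&1&0\\
V_4&0&0&0&1\\ \hline
1&0&0&0&0\\
0&1&0&0&0
\end{array}\right).
\]
Here $Y$ is obtained by allowing arbitrary entries in the northwest quadrant.
\end{example}

\subsection{From double cosets to orbits}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Suppose that $p\,\zeta(V)=Zq$, where $p\in P$, $q\in P'$, and $Z\in Y$. Then $Z=\zeta(g\cdot V)$ for some $g\in\GL(\bd)$ with $g_n=p_{nn}$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all orientations together. If $n=0$, then $Y$ is trivial and we take $g=p$.

Let $n\ge1$. Reversing all arrows reverses both orders on the vertices. So the automorphism $h\mapsto(h^T)^{-1}$ of $G$ carries $P$, $P'$, and $Y$ to the corresponding groups for the opposite quiver. It sends $\zeta(V)$ to $\zeta(-V^T)$, preserves $\GL(\bd)$, and replaces each diagonal block of the block triangular matrix $p$ by its inverse transpose. In view of \eqref{eq:equiv}, the statements for $Q$ and for its opposite are equivalent. We may therefore assume that the last arrow is $n-1\leftarrow n$.

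A bar will denote objects attached to the quiver with vertex $n$ removed. By \eqref{eq:zeros}, with respect to $E=\bar E\oplus E_n$ we have
\[
p=\begin{pmatrix}a&b\\c&p_{nn}\end{pmatrix},\quad
\zeta(V)=\begin{pmatrix}\zeta(\bar V)&x\\0&1\end{pmatrix},\quad
Z=\begin{pmatrix}\bar Z&z\\0&1\end{pmatrix},\quad
q=\begin{pmatrix}\bar q&0\\e&q_{nn}\end{pmatrix}.
\]
Here $\bar Z\in\bar Y$ and $\bar q\in\bar P'$, the block $q_{nn}$ is invertible, and the block column $x$ has $x_{n-1}=V_n$ and all other blocks zero. The hypothesis reads
\begin{equation}\label{eq:blocks}
\begin{pmatrix}a\,\zeta(\bar V)&ax+b\\ c\,\zeta(\bar V)&cx+p_{nn}\end{pmatrix}
=\begin{pmatrix}\bar Z\bar q+ze&zq_{nn}\\ e&q_{nn}\end{pmatrix}.
\end{equation}
Subtract $z$ times the second row from the first, and put $\bar p=a-zc$. This gives
\begin{equation}\label{eq:reduced}
\bar p\,\zeta(\bar V)=\bar Z\bar q,\qquad \bar p\,x+b=z\,p_{nn}.
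\end{equation}

First, $z_i=0$ for every $i<n-1$. If $i\to i+1$, this holds because $Z\in Y$. If $i\leftarrow i+1$, the upper right corner of \eqref{eq:blocks} gives $z_iq_{nn}=p_{i,n-1}V_n+p_{in}$, which is zero by \eqref{eq:zeros}.

Next, $\bar p\in\bar P$. It is invertible by \eqref{eq:reduced}. By the previous paragraph it differs from $a$ only in block row $n-1$, where $\bar p_{n-1,i}=p_{n-1,i}-z_{n-1}p_{ni}$. This block is required to vanish when $i<n-1$ and $i\to i+1$, and then both $p_{n-1,i}$ and $p_{ni}$ vanish by \eqref{eq:zeros}.

The induction hypothesis now applies to the first equation of \eqref{eq:reduced}. It gives $\bar Z=\zeta(\bar g\cdot\bar V)$ for some $\bar g=\diag(g_0,\dots,g_{n-1})$ with $g_{n-1}=\bar p_{n-1,n-1}$. Put $g_n=p_{nn}$. Since $b_{n-1}=p_{n-1,n}=0$, block $n-1$ of the second equation of \eqref{eq:reduced} says
\[
g_{n-1}V_n=z_{n-1}g_n .
\]
Thus $z_{n-1}=(g\cdot V)_n$. The other blocks of $z$ are zero, so $Z=\zeta(g\cdot V)$.
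\end{proof}

\begin{corollary}\label{cor:orbit}
We have $\zeta(\cO_V)=Y\cap D_{v(V)}$ as sets. In particular, there are finitely many orbits, and one of them is dense.
\end{corollary}

\begin{proof}
We may assume that $K$ is algebraically closed. One inclusion follows from \eqref{eq:equiv}, since $\GL(\bd)\subseteq P\cap P'$. The other is Proposition \ref{prop:key}. The last statement holds because $\cW$ is finite and $\rep_Q(\bd)$ is irreducible.
\end{proof}

\section{Orbit closures and Kazhdan--Lusztig varieties}
It remains to take closures in Corollary \ref{cor:orbit} and to pull back the equations (S4).

\subsection{From double cosets to their closures}
The following is the usual slice argument of Kazhdan and Lusztig \cite[Lemma A.4]{KL}. Put $N=U\cap P'$.

\begin{lemma}\label{lem:slice}
For $v\in\cW$, multiplication identifies $P\times Y_v\times N$ with an open subscheme of $\overline{D}_v$. Consequently $Y_v$ is reduced, and $Y\cap D_v$ is dense in $Y_v$.
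\end{lemma}

\begin{proof}
Multiplication $P\times U\to G$ is an open immersion, by block LU decomposition. The subgroups $Y$ and $N$ occupy complementary sets of off-diagonal blocks of $U$. So multiplication $Y\times N\to U$ is an isomorphism: one solves for the blocks of the two factors in order of their distance from the diagonal. Hence $P\times Y\times N\to G$ is an open immersion. Since $\overline{D}_v$ and $D_v$ are stable under $P\times P'$, their preimages are $P\times Y_v\times N$ and $P\times(Y\cap D_v)\times N$. The first is therefore reduced, and the second is dense in it.
\end{proof}

\subsection{From northwest minors to interval minors}
From the lists describing the two orders, the nonempty proper initial segments of the row order are $R_1,\dots,R_n$, and those of the column order are $C_1,\dots,C_n$, where
\begin{align*}
R_t&=\{i<t: i\leftarrow i+1\},&&\text{together with all } i\ge t\text{ if arrow $t$ points right},\\
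C_s&=\{j\ge s: j-1\leftarrow j\},&&\text{together with all } j<s\text{ if arrow $s$ points right}.
\end{align*}
The next lemma is a uniform version of the translations in \cite[App.~A]{KR} and \cite[\S4]{XZ}. We view $\zeta$ as a matrix over $K[\rep_Q(\bd)]$, and let $M_{[s,t]}$ be the empty matrix when $s>t$.

\begin{lemma}\label{lem:minors}
Invertible row and column operations over $K[\rep_Q(\bd)]$ transform $\zeta_{R_t\times C_s}$ into the direct sum of $M_{[s,t]}$, an identity matrix, and a zero matrix.
\end{lemma}

\begin{proof}
If $k>t$, the two ends of arrow $k$ are both in $R_t$ or both outside it. So left multiplication by $1+V_k$ changes the rows in $R_t$ only by an invertible operation among themselves. The same holds for right multiplication and the columns in $C_s$ when $k<s$. We may therefore delete all these factors from $\zeta$. If $s>t$, no factor remains, and we are done.

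Otherwise we are left with $(1+V_t)\cdots(1+V_s)$, in which vertices outside $J=[s,t]$ contribute only identity and zero summands. By the formulas for $R_t$ and $C_s$, the sinks of $J$ lie in $R_t$ only, and its sources lie in $C_s$ only. Its other vertices lie in both sets if they have the form $\leftarrow i\leftarrow$, and in neither if they have the form $\to i\to$. In the bipartite case there are no other vertices, so what remains is already $M_J$.

In general, what remains consists of the composite along each maximal rightward path of $J$, the map on each left arrow, and an identity block for each vertex $\leftarrow i\leftarrow$. The row and the column of this identity each contain just one other block, namely the maps $B$ into $i$ and $A$ out of $i$. Pivoting on the identity splits it off and composes these maps:
\[
\begin{pmatrix}A&0\\1&B\end{pmatrix}\ \leadsto\ \begin{pmatrix}0&-AB\\1&0\end{pmatrix}.
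\]
After all such pivots we have $M_J$, up to the signs of its blocks. These are corrected by negating block rows and columns, moving along $J$ from left to right.
\end{proof}

\subsection{The main theorem}
Let $v_*$ be the Zelevinsky permutation of the dense orbit.

\begin{theorem}\label{thm:main}
Let $Q$ be a type $A$ quiver of any orientation, and let $V,V'\in\rep_Q(\bd)$.
\begin{enumerate}
\item The closed immersion $\zeta$ restricts to an isomorphism of schemes
\[
\overline{\cO}_V\ \xrightarrow{\ \sim\ }\ Y_{v(V)}\cong X_{v(V)}\cap\cell .
\]
The prime ideal of $\overline{\cO}_V$ is generated by the minors of size $1+r_J(V)$ in $M_J$, for all intervals $J$.
\item We have
\[
\overline{\cO}_{V'}\subseteq\overline{\cO}_V\iff r_J(V')\le r_J(V)\text{ for all }J\iff v(V')\ge v(V).
\]
\item The map $\overline{\cO}_V\mapsto v(V)$ is an anti-isomorphism from the poset of orbit closures onto
\[
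\{v\in\cW: v_*\le v\le\bw\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $K$ is algebraically closed.

(1) Put $v=v(V)$. By Corollary \ref{cor:orbit} and Lemma \ref{lem:slice}, the closed subscheme $Y_v$ is reduced and contains $\zeta(\cO_V)$ as a dense subset. Since $\zeta$ is a closed immersion, it maps $\overline{\cO}_V$ isomorphically onto $Y_v$.

By (S4), the ideal of $\overline{\cO}_V$ is therefore generated by the minors of size $1+\rank\zeta(V)_{R\times C}$ in the matrices $\zeta_{R\times C}$. There are no such minors if $R$ or $C$ contains every vertex, because $\zeta(V)$ is invertible. The other submatrices are covered by Lemma \ref{lem:minors}. Invertible row and column operations preserve ideals of minors. Removing an identity summand of size $m$ lowers the rank at $V$ by $m$, and the minors of size $m+r+1$ in $1_m\oplus M$ generate the same ideal as those of size $r+1$ in $M$. This gives the stated generators.

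(2) The first condition says that $V'\in\overline{\cO}_V$. By the equations in (1), this is equivalent to the second. By the isomorphism in (1), it is also equivalent to $\zeta(V')\in\overline{D}_{v(V)}$, that is, to $D_{v(V')}\subseteq\overline{D}_{v(V)}$. By (S2), this is the third condition.

(3) By (2), the map is an anti-isomorphism onto its image, and $v_*\le v(V)\le v(0)=\bw$ for every $V$. Conversely, let $v\in\cW$ satisfy $v_*\le v\le\bw$. Then $Y_v$ contains $\bw$, so $Y\cap D_v$ is nonempty by Lemma \ref{lem:slice}. Moreover $Y\cap D_v\subseteq Y_{v_*}$, which is $\zeta(\rep_Q(\bd))$ by (1). Hence $v=v(V)$ for some $V$.

Now let $K$ be arbitrary. The schemes $\overline{\cO}_V$ and $\overline{D}_v$ are scheme-theoretic images of smooth connected groups, so their formation commutes with field extension. Thus (1) and (2) descend from the algebraic closure. For (3) we need only a $K$-point in each nonempty $\zeta^{-1}(D_v)\cong Y\cap D_v$. If $K$ is infinite, then $K$-points are dense in $P\times P'$, hence in $D_v$, so the open subset $P\times(Y\cap D_v)\times N$ has one. If $K$ is finite, we apply Lang's theorem \cite{La}: a homogeneous space for a connected algebraic group over a finite field has a rational point.
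\end{proof}

\begin{remark}
For bipartite $Q$, parts (1)--(3) are the three parts of the main theorem in \cite[\S4.3]{KR}.\footnote{In the July 2013 arXiv version, the two Bruhat bounds in (3) are printed in the opposite order, and $W_P$ stands for both $W_{P^-}$ and $W_{P^+}$.} For other orientations, \cite[\S5]{KR} shows that an orbit closure becomes an open subset of a Kazhdan--Lusztig variety after taking its product with some general linear groups. Part (1) gives this conclusion with no extra factor and with the whole Kazhdan--Lusztig variety, as in \cite{XZ}.
\end{remark}

\section{Consequences for the geometry of orbit closures}
The geometric applications in \cite{KR} now follow for all orientations together. Part (2) below was first proved by Bobi\'nski and Zwara \cite{BZ1}.

\begin{corollary}
Let $Q$ be a type $A$ quiver of any orientation.
\begin{enumerate}
\item The orbit closure $\overline{\cO}_V$ has dimension $\ell(\bw)-\ell(v(V))$.
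\item It is normal and Cohen--Macaulay, and has rational singularities in characteristic $0$.
\item If $K$ is perfect of positive characteristic, then $\rep_Q(\bd)$ has a Frobenius splitting compatible with all orbit closures.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $v=v(V)$. By Lemma \ref{lem:slice} and (S2), the variety $Y_v\cong\overline{\cO}_V$ has codimension $\ell(v)$ in $Y$, which gives (1). The same lemma shows that the product of $Y_v$ with the affine space $N$ is open in $X_v$. Schubert varieties have the properties in (2) by \cite[Ch.~3]{BK}, and these properties are unaffected by a factor of affine space.

For (3), the flag variety has a splitting, defined over the prime field, that is compatible with all Schubert and opposite Schubert varieties \cite[\S2.3]{BK}. It induces a splitting of the closure of $\cell$, and hence of the open subset $\cell\cong Y$, compatible with every $Y_v$. Restrict it to $Y_{v_*}\cong\rep_Q(\bd)$.
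\end{proof}

\end{document}
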